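\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bP}{{\bf P}}
\newcommand{\be}{{\bf e}}
\newcommand{\bp}{{\bf p}}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\T}{^{\rm T}}

\begin{document}

\title{A Short Proof of the Convergence Guarantees of the Projected Generalized Gradient Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Gu showed that the projected generalized gradient method recovers a sparse signal up to an error linear in the step size and the noise, as long as the penalty is not too non-convex. Their proof, like the later theory of sharp weakly convex minimization, rests on the growth of the penalty away from the signal. This paper gives a shorter, self-contained proof that needs no growth estimate. Only the null space component of the error is followed, and it is driven down by one scalar inequality and the $\ell_1$ null space property. The recursion for this component is unchanged when the projection is approximate, so one descent lemma serves both versions of the method. The threshold on the non-convexity, the error bounds, and the iteration count are all at least as good as the original ones.
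\end{abstract}

\section{Introduction}

A basic task of compressive sensing is to estimate a vector $\bx^*\in\mathbb{R}^N$ with at most $K$ nonzero entries from
\begin{align*}
\by=\bA\bx^*+\be,
\end{align*}
where $\bA\in\mathbb{R}^{M\times N}$ has rank $M<N$ and $\be$ is noise. One popular strategy is to minimize a penalty $J(\bx)=\sum_{i=1}^NF(x_i)$ over the solutions of $\bA\bx=\by$. Non-convex choices of $F$ often do better in practice than $F(t)=|t|$, but they expose an algorithm to spurious local minima.

Chen and Gu \cite{CG} addressed this difficulty with the projected generalized gradient (PGG) method. Their main theorem \cite[Theorem 3]{CG} says that PGG reaches an $O(\kappa+\|\be\|_2)$-neighborhood of $\bx^*$, where $\kappa$ is the step size, if the product of the non-convexity and the initial error is small enough. Their Theorems 4 and 5 treat a variant with approximate projections (APGG). The argument for PGG takes six lemmas and a corollary, and APGG requires a second and longer descent analysis. Much of this work goes into estimating $J(\bx)-J(\bx^*)$, although the algorithm never evaluates $J$. This suggests a question.
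\begin{quote}
\emph{Can the guarantees be read directly from the gradient, with no loss in the constants?}
\end{quote}
They can, for a reason that is easiest to state without noise.
\begin{quote}
\emph{Off the support of $\bx^*$, every entry of the error is pulled toward zero at close to the largest possible rate. By the null space property, these entries outweigh the ones on the support.}
\end{quote}

Section~\ref{Sec_Pre} fixes the setting and reviews earlier proofs. Section~\ref{Sec_Main} states the guarantees, and Section~\ref{Sec_Theo} the lemmas behind them. The proofs are gathered in Section~\ref{Sec_Proof}, where the whole argument for the main theorem occupies Sections~\ref{pf_scalar}--\ref{pf_PGG}. Section~\ref{Sec_Conc} closes the paper.

\section{Preliminary}\label{Sec_Pre}

\subsection{Sparseness Measure and Weak Convexity}

The penalties of \cite{CG} are the sparseness measures of \cite{GN} that are weakly convex in the sense of \cite{Vial}.

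\begin{definition}
A weakly convex sparseness measure is an even function $F:\mathbb{R}\to\mathbb{R}$, with $F(0)=0$ and $F\not\equiv0$, such that $F$ is non-decreasing on $[0,\infty)$, $F(t)/t$ is non-increasing on $(0,\infty)$, and $H(t)=F(t)-\rho t^2$ is convex on $[0,\infty)$ for a parameter $\rho\le0$.
\end{definition}

Let
\begin{align*}
\alpha=\sup_{t>0}F(t)/t=\lim_{t\to0_+}F(t)/t=H'_+(0).
\end{align*}
This number is positive because $F\not\equiv0$, and finite because $H$ is convex. The ratio $-\rho/\alpha$ is called the non-convexity. A generalized gradient $f(t)$ is any number between the one-sided derivatives $F'_-(t)$ and $F'_+(t)$, and $\nabla J(\bx)$ is any vector with entries $f(x_i)$. In particular, the convention $f(0)=0$ of \cite{CG} is allowed.

\begin{definition}
The null space constant $\gamma=\gamma(J,\bA,K)$ is the least number such that $J(\bz_S)\le\gamma J(\bz_{S^c})$ whenever $\bA\bz={\bf 0}$ and $\#S\le K$. Here $\bz_S$ agrees with $\bz$ on $S$ and vanishes elsewhere.
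\end{definition}

\subsection{Related Work}

The analysis in \cite{CG}, which builds on that of Wang, Gu, and Chen \cite{WGC} for the $\ell_1$ penalty, proceeds in three stages. Subadditivity of $F$ is used to show that $J(\bx)-J(\bx^*)$ grows linearly in $\|\bx-\bx^*\|_2$, up to a noise term. A two-point weak convexity inequality converts this growth into information on $\nabla J$. Finally, the region where the conversion works is compared with the initial error. The method was later adapted to impulsive noise in \cite{Yang}.

Linear growth is also called sharpness, and its link with the null space property is developed in \cite{RBA}. The simplest general treatment of the weakly convex case that we know is due to Davis, Drusvyatskiy, MacPhee, and Paquette \cite{DDMP}; see \cite{RA} for a recent extension. These works assume sharpness and then apply the two-point inequality. To use them here one would still have to prove the growth estimate, and then deal with a target $\bx^*$ that is infeasible and a projection that is inexact. The proof below uses neither subadditivity, nor sharpness, nor the two-point inequality.

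Several ingredients are borrowed, and are proved again below. From \cite{CG} come the bound $0\le f\le\alpha$ on $(0,\infty)$ (Lemma 2 there), the rescaling that gives the $\ell_1$ null space property (Theorem 2), and the recursion for the residual (Lemma 7). The orthogonal splitting of the error appears in the proof of their Lemma 3, as a tool for the growth estimate. Comparing a weakly convex penalty with the $\ell_1$ norm up to a quadratic term is familiar from \cite{CG} and from Loh and Wainwright \cite{LW}. Treating near and far iterates separately is standard for constant step sizes; see, e.g., \cite{Dwork}. What we add is to run the descent on the null space component alone, and to obtain it from the entrywise estimate (\ref{entry}).

\section{Main Contribution}\label{Sec_Main}

The following hypotheses are in force from now on: $F$ is a weakly convex sparseness measure, $\gamma<1$, $\|\bx^*\|_0\le K$, and $M_0>0$ satisfies
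\begin{align}\label{hyp}
\|\bx(0)-\bx^*\|_2\le M_0,\qquad \frac{-\rho}{\alpha}\le\frac{1-\gamma}{5M_0},
\end{align}
where $\bx(0)$ is the initial solution. The hypotheses of \cite{CG} have $5+3\gamma$ in place of $5$, and so imply these. We write $\sigma$ for the smallest nonzero singular value of $\bA$, and put
\begin{align*}
L=\alpha\sqrt N,\qquad \mu=\alpha\,\frac{1-\gamma}{1+\gamma}\le L.
\end{align*}

\subsection{The PGG Method in the Noisy Scenario}

Both methods start from $\bx(0)=\bA\T\bB\by$ and, with step size $\kappa>0$, repeat
\begin{equation}\label{iter}
\begin{aligned}
\tilde\bx(n+1)&=\bx(n)-\kappa\nabla J(\bx(n)),\\
\bx(n+1)&=\tilde\bx(n+1)+\bA\T\bB\,(\by-\bA\tilde\bx(n+1)).
\end{aligned}
\end{equation}
PGG is the case $\bB=(\bA\bA\T)^{-1}$.

\begin{theorem}[Performance of PGG]\label{th_PGG}
Let
\begin{align*}
R=\frac{4\alpha^2N}{\mu}\,\kappa+\frac{8L}{\mu\sigma}\,\|\be\|_2.
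\end{align*}
Then PGG reaches the ball $\|\bx-\bx^*\|_2\le R$. More precisely, if $R\le M_0$, the ball contains $\bx(n)$ for every $n\ge6M_0/(\mu\kappa)$, and otherwise it already contains $\bx(0)$.
\end{theorem}

\begin{proof}
See Section~\ref{pf_PGG}.
\end{proof}

The error bound in \cite[Theorem 3]{CG} is
\begin{align}\label{old}
\frac{4\alpha^2N}{C_1}\kappa+8C_2\|\be\|_2,\quad\text{where}\quad
C_1=\frac{F(M_0)}{M_0}\,\frac{1-\gamma}{1+\gamma},\quad C_2=\frac{L+C_1}{C_1\sigma}.
\end{align}
Since $C_1\le\mu$, this is at least $R$. Theorem~\ref{th_PGG} therefore contains that result.

\subsection{Extension and Discussion}

In APGG, $\bB$ is any matrix with $\|\bI-\bA\bA\T\bB\|_2\le\zeta<1$. Following the notation of \cite{CG}, let $C_5=2\zeta L\|\bA\|_2/(1-\zeta)$. The approximate projection turns out to cost no more than additional noise of size $C_5\kappa$.

\begin{theorem}[Performance of APGG]\label{th_APGG}
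Let
\begin{align*}
R=\frac{4\alpha^2N}{\mu}\,\kappa+\frac{8L}{\mu\sigma}\,(\|\be\|_2+C_5\kappa).
\end{align*}
Then APGG reaches the ball $\|\bx-\bx^*\|_2\le R$. More precisely, if $R\le M_0$, the ball contains $\bx(n)$ for every $n\ge\lfloor8M_0/(\mu\kappa)\rfloor$, and otherwise it already contains $\bx(0)$.
\end{theorem}

\begin{proof}
See Section~\ref{pf_APGG}.
\end{proof}

Theorems 4 and 5 of \cite{CG} give the error $2C_3\kappa+2C_4\|\be\|_2$ within $4C_3M_0/(dL^2\kappa)$ iterations. Section~\ref{pf_const} recalls these constants and checks that neither quantity is smaller than its counterpart in Theorem~\ref{th_APGG}.

What the proofs in \cite{CG} address is entry into the ball, so the recovered solution there is the iterate at which entry occurs. Theorems~\ref{th_PGG} and~\ref{th_APGG} give entry for all $\kappa$ and $\be$. They also allow any sufficiently late iterate to be returned when $R\le M_0$, which covers every case where the error bound improves on the initial one. For this additional statement some restriction is unavoidable.

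\begin{proposition}\label{prop_ex}
There is an instance satisfying the hypotheses of \cite[Theorem 3]{CG}, with $R>M_0$, in which the error of PGG exceeds (\ref{old}) for all large $n$.
\end{proposition}

\begin{proof}
See Section~\ref{pf_ex}.
\end{proof}

\section{Theoretical Analysis}\label{Sec_Theo}

Let $\bP$ be the orthogonal projector onto the null space of $\bA$, and split the error as
\begin{align*}
\bx(n)-\bx^*=\bz(n)+\bw(n),\qquad \bz(n)=\bP(\bx(n)-\bx^*).
\end{align*}
Then $\|\bz(0)\|_2\le M_0$ and $\|\bw(n)\|_2\le\|\bA(\bx(n)-\bx^*)\|_2/\sigma$. Because $\bP\bA\T={\bf 0}$, the iteration (\ref{iter}) gives
\begin{align}\label{zrec}
\bz(n+1)=\bz(n)-\kappa\bP\nabla J(\bx(n))
\end{align}
for every choice of $\bB$. To analyze this recursion we need the following scalar facts.

\begin{lemma}\label{lem_scalar}
The function $\varphi(t)=\max\{\alpha|t|+2\rho t^2,0\}$ is $\alpha$-Lipschitz, and for all $t$,
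\begin{align*}
|f(t)|\le\alpha,\qquad tf(t)\ge\varphi(t).
\end{align*}
In particular, $\|\nabla J(\bx)\|_2\le L$ for all $\bx$.
\end{lemma}

\begin{proof}
See Section~\ref{pf_scalar}.
\end{proof}

Summed over the entries, they show that the gradient correlates with the null space component of the error.

\begin{lemma}\label{lem_corr}
If $\bx=\bx^*+\bz+\bw$ with $\bA\bz={\bf 0}$ and $\|\bz\|_2\le5M_0/4$, then
\begin{align*}
\bz\T\nabla J(\bx)\ge\frac{\mu}{2}\|\bz\|_2-2L\|\bw\|_2.
\end{align*}
\end{lemma}

\begin{proof}
See Section~\ref{pf_corr}.
\end{proof}

Set $\eta=\|\be\|_2/\sigma$ for PGG and $\eta=(\|\be\|_2+C_5\kappa)/\sigma$ for APGG. In both theorems we then have
\begin{align}\label{Rform}
R=\frac{4L}{\mu}(\kappa L+2\eta),\qquad\text{and hence}\qquad \kappa L+2\eta\le\frac R4.
\end{align}
The last lemma describes one iteration of either method. PGG needs only the case $\delta=0$.

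\begin{lemma}\label{lem_step}
If $\|\bz(n)\|_2\le5M_0/4$ and $\|\bw(n)\|_2\le\eta+\delta$ with $\delta\ge0$, then
\begin{align*}
\|\bz(n+1)\|_2\le\max\left\{\|\bz(n)\|_2-\frac{\mu\kappa}{6}+\frac{3\kappa L\delta}{R},\ R-2\eta\right\}.
\end{align*}
\end{lemma}

\begin{proof}
See Section~\ref{pf_step}.
\end{proof}

\section{Proof}\label{Sec_Proof}

\subsection{Proof of Lemma~\ref{lem_scalar}}\label{pf_scalar}

\begin{proof}
At $t=0$ the one-sided derivatives of $F$ are $\pm\alpha$, so by symmetry we may take $t>0$. Where $\varphi(t)>0$, its slope $\alpha+4\rho t$ lies in $[-\alpha,\alpha]$, so $\varphi$ is $\alpha$-Lipschitz. Since $F$ is non-decreasing and $F(t)/t$ is non-increasing, $0\le f(t)\le F'_+(t)\le F(t)/t\le\alpha$. Since $H$ is convex, $f(t)-2\rho t\ge H'_-(t)\ge H'_+(0)=\alpha$. The two lower bounds on $f(t)$ give $tf(t)\ge\varphi(t)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_corr}}\label{pf_corr}

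\begin{proof}
Let $S$ be the support of $\bx^*$. Dividing $J(\beta\bz_S)\le\gamma J(\beta\bz_{S^c})$ by $\alpha\beta$ and letting $\beta\to0_+$ gives $\|\bz_S\|_1\le\gamma\|\bz_{S^c}\|_1$.

For $i\in S$ we have $z_if(x_i)\ge-\alpha|z_i|$. For $i\notin S$ we have $x_i=z_i+w_i$, and $-2\rho|z_i|\le\alpha(1-\gamma)/2$ by (\ref{hyp}), so Lemma~\ref{lem_scalar} yields
\begin{align}\label{entry}
z_if(x_i)\ge\varphi(x_i)-\alpha|w_i|\ge\varphi(z_i)-2\alpha|w_i|\ge\alpha\frac{1+\gamma}{2}|z_i|-2\alpha|w_i|.
\end{align}
Adding over all $i$, we get
\begin{align*}
\bz\T\nabla J(\bx)\ge\alpha\frac{1-\gamma}{2}\|\bz_{S^c}\|_1-2\alpha\|\bw\|_1.
\end{align*}
Finally, $\|\bz\|_2\le\|\bz\|_1\le(1+\gamma)\|\bz_{S^c}\|_1$ and $\|\bw\|_1\le\sqrt N\|\bw\|_2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_step}}\label{pf_step}

\begin{proof}
Write $t=\|\bz(n)\|_2$ and $t_+=\|\bz(n+1)\|_2$. If $t\le3R/4$, then $t_+\le t+\kappa L\le R-2\eta$ by (\ref{zrec}) and (\ref{Rform}). If $t>3R/4$, then $L(\kappa L+4\eta)\le\mu R/2\le2\mu t/3$. Squaring (\ref{zrec}) and applying Lemma~\ref{lem_corr} now gives
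\begin{align*}
2t(t_+-t)\le t_+^2-t^2\le-\kappa\mu t+4\kappa L(\eta+\delta)+\kappa^2L^2\le-\frac{\kappa\mu t}{3}+4\kappa L\delta.
\end{align*}
Divide by $2t$ and use $2/t\le3/R$.
\end{proof}

\subsection{Proof of Theorem~\ref{th_PGG}}\label{pf_PGG}

\begin{proof}
The case $R>M_0$ is immediate from (\ref{hyp}), so let $R\le M_0$. Every iterate satisfies $\bA\bx(n)=\by$, hence $\|\bw(n)\|_2\le\eta$. By induction, Lemma~\ref{lem_step} with $\delta=0$ gives
\begin{align*}
\|\bz(n)\|_2\le\max\{M_0-n\mu\kappa/6,\ R-2\eta\}\le M_0.
\end{align*}
For $n\ge6M_0/(\mu\kappa)$ it follows that $\|\bx(n)-\bx^*\|_2\le(R-2\eta)+\eta\le R$.
\end{proof}

\subsection{Proof of Theorem~\ref{th_APGG}}\label{pf_APGG}

\begin{proof}
Again let $R\le M_0$. The only new feature is a geometrically decaying term in the bound on $\bw(n)$. By (\ref{iter}), the residual $\br(n)=\by-\bA\bx(n)$ satisfies
\begin{align*}
\br(n+1)=(\bI-\bA\bA\T\bB)\bigl(\br(n)+\kappa\bA\nabla J(\bx(n))\bigr),
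\end{align*}
so $\|\br(n)\|_2\le\zeta^n\|\br(0)\|_2+C_5\kappa/2$. By (\ref{Rform}), $\|\be\|_2\le\sigma\eta\le\|\bA\|_2M_0/8$, and therefore $\|\br(0)\|_2\le\|\bA\|_2M_0+\|\be\|_2\le\frac43\|\bA\|_2M_0$. As $\bA(\bx(n)-\bx^*)=\be-\br(n)$, we obtain $\|\bw(n)\|_2\le\eta+\delta_n$, where
\begin{align}\label{tail}
\delta_n=\frac{4\|\bA\|_2M_0}{3\sigma}\,\zeta^n,\qquad
\sum_{n\ge1}\delta_n=\frac{2C_5M_0}{3\sigma L}\le\frac{2\eta M_0}{3\kappa L}.
\end{align}

Define $s_1=M_0+\kappa L$ and $s_{n+1}=s_n-\mu\kappa/6+3\kappa L\delta_n/R$. From (\ref{tail}), $R\le M_0$, and (\ref{Rform}),
\begin{align}\label{sbound}
s_n+(n-1)\frac{\mu\kappa}{6}\le M_0+(\kappa L+2\eta)\frac{M_0}{R}\le\frac{5M_0}{4}.
\end{align}
We claim that $\|\bz(n)\|_2\le\max\{s_n,R-2\eta\}$ for $n\ge1$. For $n=1$ this follows from (\ref{zrec}). If it holds for $n$, then Lemma~\ref{lem_step} applies by (\ref{sbound}) and gives
\begin{align*}
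\|\bz(n+1)\|_2\le\max\{\|\bz(n)\|_2+s_{n+1}-s_n,\ R-2\eta\}.
\end{align*}
This proves the claim for $n+1$ when $s_n\ge R-2\eta$. Otherwise $s_n<s_1$. The increments of $(s_n)$ are non-increasing, so then $s_{n+1}-s_n<0$, and the claim follows again.

Now put $X=M_0/(\mu\kappa)\ge R/(\kappa L)\ge4$, and let $n\ge\lfloor8X\rfloor$. Then $n-1\ge8X-2\ge15X/2$, so $s_n\le0$ by (\ref{sbound}). Also $n\ge M_0/(\kappa L)$, so $\delta_n\le\frac1n\sum_{j\ge1}\delta_j\le\eta$ by (\ref{tail}). Thus $\|\bz(n)\|_2\le R-2\eta$ and $\|\bw(n)\|_2\le2\eta$, and the error is at most $R$.
\end{proof}

\subsection{Comparison of the Constants for APGG}\label{pf_const}

The constants of \cite{CG} are $d=\|\bI-\bA\T\bB\bA\|_2^2$ and
\begin{gather*}
C_3=\max\{2C_2C_5,\ 2dL^2/C_1+C_6\},\qquad C_4=\max\{2C_2,\ C_7\},\\
C_6=\frac{2\|\bB\|_2C_5}{C_1}\bigl(2(1+\zeta)L\|\bA\|_2+(3+\zeta)C_5\bigr),\qquad
C_7=\frac{4\|\bB\|_2}{C_1}\bigl(L\|\bA\|_2+C_5\bigr).
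\end{gather*}
Termwise, $C_6\ge C_5C_7$. Also $d\ge1$, since $\bI-\bA\T\bB\bA$ fixes the null space of $\bA$. For a unit vector $\bv$ with $\bA\bA\T\bv=\sigma^2\bv$ we have $1-\sigma^2\bv\T\bB\bv\le\zeta$, so $\|\bB\|_2\ge(1-\zeta)/\sigma^2$. Together with $L\|\bA\|_2+C_5\ge L\sigma/(1-\zeta)$ and $C_1\le\mu$, this gives $C_7\ge4L/(\mu\sigma)$. Consequently
\begin{align*}
2C_3\kappa+2C_4\|\be\|_2\ge\frac{4L^2}{\mu}\kappa+2C_7(C_5\kappa+\|\be\|_2)\ge R,
\qquad
\frac{4C_3M_0}{dL^2\kappa}\ge\frac{8M_0}{\mu\kappa}.
\end{align*}
So Theorem~\ref{th_APGG} implies Theorems 4 and 5 of \cite{CG}.

\subsection{Proof of Proposition~\ref{prop_ex}}\label{pf_ex}

\begin{proof}
Let $F(t)=|t|-t^2/2$ for $|t|\le1$ and $F(t)=1/2$ otherwise, so that $\alpha=1$ and $\rho=-1/2$. With $\varepsilon=10^{-4}$, take the orthogonal vectors
\begin{align*}
\bv=(\varepsilon,1,1,1)\T,\qquad \bp=\tfrac1{30}(-1,-1,-1,2+\varepsilon)\T.
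\end{align*}
Let the rows of $\bA$ be an orthonormal basis of $\bv^\perp$, and let $K=1$, $\bx^*={\bf 0}$, $\be=\bA\bp$, $M_0=1/10$, and $\kappa=6$. Then $\sigma=1$, $\gamma\le1/2$, $\bx(0)=\bp$, and $\|\be\|_2=\|\bp\|_2\le M_0<R$. The threshold $(1-\gamma)/((5+3\gamma)M_0)$ of \cite{CG} is at least $10/13$, which exceeds $-\rho/\alpha$. Since $C_1\ge0.95/3$, the bound (\ref{old}) is less than $310$.

The iterates have the form $\bx(n)=\bp+\theta_n\bv$. From $\bv\T\nabla J(\bp)=-(1+\varepsilon)$ we get $\theta_1=6(1+\varepsilon)/(3+\varepsilon^2)\ge2$. Whenever $\theta_n\ge2$, the last three entries of $\nabla J(\bx(n))$ vanish, and
\begin{align*}
\theta_{n+1}-\theta_n=-\frac{6\varepsilon}{3+\varepsilon^2}\,f\!\left(\varepsilon\theta_n-\tfrac1{30}\right).
\end{align*}
This increment is always at least $-2\varepsilon$, and it is at least $\varepsilon$ if $\theta_n<1/(30\varepsilon)$. Hence $\theta_n>333$ for all large $n$, and then $\|\bx(n)-\bx^*\|_2\ge\sqrt3\,\theta_n>570$.
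\end{proof}

\section{Conclusion}\label{Sec_Conc}

The guarantees of Chen and Gu can be proved without comparing values of the penalty along the iteration. The entrywise estimate (\ref{entry}) and the null space property make the null space component of the error decrease at a fixed rate until it is small. Noise and approximate projection enter only through the size of the other component, which is why PGG and APGG share one descent lemma and one form of error bound.

The numerical factors were chosen to keep the argument short and have not been optimized. It would be interesting to determine the largest non-convexity for which the conclusion of Theorem~\ref{th_PGG} survives.

\end{document}
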